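\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Comment on: The ordering of Scott measures in graph states and in arbitrary multiqubit pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsf{\textbf{Abstract.}} This comment takes up a note by S. Haddadi [arXiv:1701.08758], in which a six-qubit graph state shows that the Scott measure $Q_2$ need not exceed $Q_3$. We determine how far the order can be reversed. Over $N$-qubit graph states, the largest value of $Q_3/Q_2$ is $1$ for $N=6$, $138/133$ for $N=7$, and $9(N-3)/[7(N-2)]$ for every $N\geq8$. For $N\neq7$ the same constants hold for all pure states, and for six qubits Haddadi's counterexample is essentially the only entangled one. For all $N$ beyond an absolute constant, we also find the exact maximum of $Q_m/Q_l$ over pure states for every $l<m\leq N/2$. The proofs use monogamy inequalities that follow neither from the shadow inequalities nor from their recent strengthening.
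\begin{description}
\item[PACS numbers] 03.65.Ud, 03.67.Mn, 03.67.Pp.
\end{description}
\end{abstract}

\maketitle

Commenting on the work of M. Jafarpour and L. Assadi \cite{JA}, S. Haddadi \cite{Haddadi} exhibited a six-qubit graph state $|G_\star\rangle$ with $Q_1=Q_2=Q_3=1$, so that the strict inequality $Q_2>Q_3$ can fail. For a pure state of $N$ qubits with marginals $\rho_S$, the Scott measure \cite{Scott} is
\begin{equation}\label{Q}
Q_m(|\psi\rangle)=\frac{2^m}{2^m-1}\Big[1-\binom Nm^{-1}\sum_{|S|=m}\Tr\rho_S^2\Big],\qquad 1\leq m\leq\lfloor N/2\rfloor .
\end{equation}
It vanishes only on fully product states, which we exclude whenever a ratio is taken.

Scott had already noticed that the $Q_m$ obey no fixed order, and his formula for W states gives $Q_3>Q_2$ when $N\geq7$ \cite{Scott}. What remains is to find how large a reversal is possible. For four qubits, Gour and Wallach proved $\frac23Q_1\leq Q_2\leq\frac89Q_1$ \cite{GW}. General linear constraints come from the shadow inequalities of Rains \cite{Shadow} and from bounds on sector lengths \cite{WG}. Closest to our problem, Serrano-Ens\'astiga, Giraud and Martin \cite{SGM} added further inequalities and obtained a polytope that gives the optimal linear constraints for $N\leq5$. They left open the range $N\geq6$, which is where $Q_3$ is defined.

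To state the answer, take the graph $G_e$ with one edge and $N-2$ isolated vertices. A marginal has purity $1/2$ if $S$ contains exactly one end of the edge and is pure otherwise, so
\begin{equation}\label{edge}
q_m:=Q_m(|G_e\rangle)=\frac{2^m}{2^m-1}\,\frac{m(N-m)}{N(N-1)} .
\end{equation}
We prove three statements.

(A) \emph{Every entangled pure state of six qubits has $Q_3\leq Q_2$, with equality only for $|G_\star\rangle$, up to local unitaries and permutations. For seven-qubit graph states the maximum of $Q_3/Q_2$ is $138/133$. For arbitrary pure states of seven qubits the ratio is at most $15/14$.}

(B) \emph{For every $N\geq8$, the maximum over pure states is}
\begin{equation}\label{B}
\max\frac{Q_3}{Q_2}=\frac{q_3}{q_2}=\frac{9(N-3)}{7(N-2)} .
\end{equation}

(C) \emph{There is an absolute constant $N_0$ such that, for $N\geq N_0$ and every pure state, $Q_m/q_m$ is nonincreasing in $m$. Hence}
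\begin{equation}\label{C}
\max\frac{Q_m}{Q_l}=\frac{1-2^{-l}}{1-2^{-m}}\,\frac{m(N-m)}{l(N-l)}\qquad\text{for all }1\leq l<m\leq\lfloor N/2\rfloor .
\end{equation}
The values in (B) and (C) are attained by $|G_e\rangle$, and also by Scott's W states. The upper bounds are what we have to prove, and to our knowledge they are new.

We use the known interpretation of the shadow inequalities in terms of two copies of the state \cite{Shi,Miller}. At each site, measure whether the two qubits form a singlet. Let $T$ be the set of singlet sites, $J=|T|$ and $p_j=\Pr[J=j]$. If $V_S$ swaps the two copies on $S$, then
\[
\Tr\rho_S^2=\langle V_S\rangle=\E(-1)^{|S\cap T|}.
\]
Taking for $S$ all the sites shows that $J$ is even. The shadow inequalities say that $p_j\geq0$.

Let $\epsilon_1,\dots,\epsilon_n$ be a uniformly random arrangement of $u$ minus signs and $n-u$ plus signs. Then $K^n_u(t)=\E\,\epsilon_1\cdots\epsilon_t$ is the normalized Krawtchouk polynomial. It is symmetric in $u$ and $t$ and satisfies
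\begin{align}
K^n_u(t)-K^n_{u+1}(t)&=\frac{2t}{n}K^{n-1}_u(t-1),\label{K1}\\
K^n_u(t)-K^n_u(t+2)&=\frac{4u(n-u)}{n(n-1)}K^{n-2}_{u-1}(t),\label{K2}\\
(n-t)K^n_u(t+1)+tK^n_u(t-1)&=(n-2u)K^n_u(t).\label{K3}
\end{align}
These follow, respectively, by locating the additional minus sign, by conditioning on $\epsilon_{t+1}\neq\epsilon_{t+2}$, and by multiplying by $\sum_i\epsilon_i=n-2u$. Put
\[
\beta_m=\frac{4m(N-m)}{N(N-1)},\qquad f_m(j)=\frac{1-K^N_m(j)}{\beta_m},\qquad d_m=f_m-f_{m+1}.
\]
The average purity of $m$ qubits is $\E K^N_m(J)$, and therefore
\begin{equation}\label{reduce}
\frac{Q_m}{q_m}=4\,\E f_m(J),\qquad \frac{Q_m}{q_m}-\frac{Q_{m+1}}{q_{m+1}}=4\,\E\, d_m(J).
\end{equation}
For even $j$, Eq.~(\ref{K2}) telescopes to $f_m(j)=\sum_{i=0}^{j/2-1}K^{N-2}_{m-1}(2i)$, so $0\leq f_m(j)\leq N/2$. Equation (\ref{K1}) then gives
\begin{equation}\label{dsum}
d_m(j)=\frac4{N-2}\sum_{i=1}^{j/2-1}i\,K^{N-3}_{m-1}(2i-1).
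\end{equation}
In particular $d_m(0)=d_m(2)=0$. Since $K^n_1(t)=1-2t/n$,
\begin{equation}\label{d2}
f_2(j)=\frac{j(N-j)}{2(N-2)},\qquad d_2(j)=\frac{j(j-2)(3N+1-4j)}{6(N-2)(N-3)} .
\end{equation}
Thus $d_2$ is negative for $j>(3N+1)/4$ and vanishes at $j=2$. We must bound the probability of many singlets without any help from $p_2$.

Write $(x)_i=x(x-1)\cdots(x-i+1)$. Choose $r$ distinct sites in random order, and let
\[
s_w=\frac{\E[(N-J)_w(J)_{r-w}]}{(N)_r}
\]
be the probability that the first $w$ lie outside $T$ and the others lie in $T$. Our main tool is the following. \emph{For every pure state, every even $r\leq N$ and every integer $0\leq\nu<r/2$,}
\begin{equation}\label{tool}
(2^{r-2\nu}-1)\,s_0\leq\sum_{w=2,4,\dots,r}|c_w|\,s_w,\qquad c_w=\binom{r-\nu}{w}-2^{r-2\nu}\binom{\nu}{w}.
\end{equation}

To prove it, first let $N=r$. Put $\langle\tilde\psi|=\psi^{\mathsf T}\sigma_y^{\otimes r}$ and $b(\sigma)=\langle\tilde\psi|\sigma|\psi\rangle$ for each Pauli string $\sigma$. Up to phases, the numbers $2^{-r/2}b(\sigma)$ are the amplitudes of $|\psi\rangle^{\otimes2}$ in the product Bell basis (cf.\ \cite{Montanaro}), and the identity factors of $\sigma$ mark the singlets. Hence $b(\sigma)=0$ when $\sigma$ has odd weight, and
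\[
s_w=2^{-r}\binom rw^{-1}\sum_{\mathrm{wt}\,\sigma=w}|b(\sigma)|^2 .
\]
Define $\gamma_w$ by the same formula with $b(\sigma)^2$ in place of $|b(\sigma)|^2$. Then $|\gamma_w|\leq s_w$ and $|\gamma_0|=s_0$.

We apply Rains' derivation of the MacWilliams identity \cite{Enum} to the operator $M=|\psi\rangle\langle\tilde\psi|=2^{-r}\sum_\sigma b(\sigma)\sigma$, which need not be Hermitian. Its reduction $M_S$ to $S$ satisfies
\[
2^{-|S|}\sum_{\mathrm{supp}\,\sigma\subseteq S}b(\sigma)^2=\Tr M_S^2=\langle\tilde\psi|^{\otimes2}V_S|\psi\rangle^{\otimes2}.
\]
The right side is unchanged when $S$ is replaced by its complement. Averaging over $|S|=\nu$ gives $2^{-\nu}\sum_w\binom\nu w\gamma_w=2^{\nu-r}\sum_w\binom{r-\nu}w\gamma_w$, that is,
\begin{equation}\label{identity}
\sum_{w\ \mathrm{even}}c_w\gamma_w=0 .
\end{equation}
The triangle inequality now yields (\ref{tool}). By homogeneity it also holds for unnormalized vectors.

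For $N>r$, fix a set $U$ of $r$ sites and let $|\phi\rangle$ be a circular complex Gaussian vector with covariance $\rho_U$. By Wick's formula, the mean of $(|\phi\rangle\langle\phi|)^{\otimes2}$ is $\rho_U^{\otimes2}(I+V_U)$. Every outcome occurring in (\ref{tool}) has an even number of singlets in $U$, so $V_U=1$ on it. The mean of the inequality for $|\phi\rangle$ is therefore twice the inequality for $\rho_U^{\otimes2}$. Averaging over $U$ completes the proof.

The choices $(r,\nu)=(6,2)$ and $(8,3)$ read
\begin{align}
3s_0&\leq2s_2+s_4 &&(r=6),\label{six}\\
3s_0&\leq2s_2+5s_4 &&(r=8).\label{eight}
\end{align}
For $N=6,7$, inequality (\ref{six}) is known: it is the averaged five-qubit case of Proposition 1 of \cite{SGM}. The additional strength comes from $\nu\geq3$, where $p_0$ and $p_2$ do not appear.

For six qubits, Eqs.~(\ref{reduce}), (\ref{d2}) and (\ref{six}) give
\begin{equation}\label{N6}
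\frac{Q_3}{Q_2}=\frac{27p_2+18p_4+45p_6}{28p_2+28p_4},\qquad 45p_6\leq p_2+2p_4 .
\end{equation}
The denominator exceeds the numerator by at least $8p_4$, so $Q_3\leq Q_2$.

Equality forces $p_4=0$ and $p_2=45p_6>0$, that is, $s_2=0$ and $s_4=3s_0>0$. Choose the phase of $|\psi\rangle$ so that $b(I)>0$. Then $b$ vanishes in weight two, and (\ref{identity}) gives $\gamma_4=3\gamma_0=s_4$, so $b$ is real in weight four. Consequently $M_S=2^{-|S|}b(I)I$ for $|S|\leq3$, and $M-M^\dagger$ contains only strings of weight six.

Suppose that $M\neq M^\dagger$. The traceless Hermitian operator $i(M-M^\dagger)$ is then a nonzero multiple of $|\xi\rangle\langle\xi|-|\zeta\rangle\langle\zeta|$, where $\xi,\zeta$ form an orthonormal basis of the span of $\psi$ and $\tilde\psi$. These two vectors have the same five-qubit marginals. Hence $\zeta=U_1\xi=U_2\xi$ with nonscalar unitaries $U_1$ and $U_2$ acting on qubits 1 and 2. The operator $U_2^\dagger U_1$ fixes $\xi$. It also fixes $\zeta$, which has the same marginal on these qubits, and so it fixes $\psi$. Thus $U_2^\dagger U_1M_{\{1,2\}}=M_{\{1,2\}}$, which forces $U_2^\dagger U_1=I$, a contradiction.

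It follows that $M$ is a multiple of $|\psi\rangle\langle\psi|$, and all three-qubit marginals of $|\psi\rangle$ are maximally mixed. Rains showed that such a state, a $((6,1,4))$ code, is unique up to local unitaries and permutations \cite{Unique}. It is therefore $|G_\star\rangle$.

For seven qubits, the same equations give
\begin{equation}\label{N7}
\frac{Q_3}{Q_2}=\frac{36}{35}\,\frac XY,\qquad X=5p_2+4p_4+5p_6,\quad Y=5p_2+6p_4+3p_6,\qquad 45p_6\leq5p_2+6p_4 .
\end{equation}
Since $25Y-24X=5p_2+54p_4-45p_6\geq0$, the ratio is at most $15/14$.

Now take a graph state. If the graph has no isolated vertex, all one-qubit marginals are maximally mixed \cite{Hein}. With $a_w=\binom Nw^{-1}\sum_{\mathrm{wt}\,\sigma=w}\langle\sigma\rangle^2$, the Pauli expansion of (\ref{Q}) gives
\[
Q_2-Q_3=\tfrac1{21}(2a_2+3a_3-5a_1),
\]
and $a_1=0$ implies $Q_3\leq Q_2$. If the graph has an isolated vertex, that site is never a singlet, so the inequality in (\ref{N6}) applies. Then $115Y-114X=5p_2+234p_4-225p_6\geq0$, which means $Q_3/Q_2\leq138/133$. The graph $G_\star$ with an isolated vertex added has $p_4=0$ and $p_2=45p_6$, and attains this value. This proves (A).

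For (B) we need $\E[J(J-2)(3N+1-4J)]\geq0$. When $N=8$ this expectation is $72p_4+24p_6-336p_8$, and (\ref{eight}) says that $42p_8\leq p_4+p_6$, which suffices.

For $N\geq9$, put $k=N-j$. Inequality (\ref{eight}) says that $\E\,\Gamma(J)\geq0$, where
\[
\Gamma(j)=5(j)_4(k)_4+2(j)_6(k)_2-3(j)_8 .
\]
It is therefore enough to show, for even $j\leq N$, that
\begin{equation}\label{point}
(N-3)_5\;j(j-2)(3N+1-4j)\geq3\,\Gamma(j).
\end{equation}
Both sides vanish for $j=0,2$. For $j\geq4$, set $h=j-3$ and $g=j-6$. The difference of the two sides, divided by $j(j-2)$, is
\begin{align*}
\Phi&=(3k-h-2)(h+k)_5-3(h+2)\big[5h(k)_4+2(h)_3(k)_2-3(h)_5\big]\\
&=3(k)_6+(14h+13)(k)_5+10(h)_2(k)_4+50(h)_2(k)_3+(h)_3\,R,
\end{align*}
where
\[
R=20k(k-1)(k-3)-gk(k+2g+12)+8g(g-1)(g+5).
\]
The second form of $\Phi$ follows from $(h+k)_5=\sum_i\binom5i(h)_i(k)_{5-i}$ and $x(x)_i=(x)_{i+1}+i(x)_i$.

Only the last term of $\Phi$ can be negative. It vanishes for $j=4$. For $j=6$ we have $g=0$ and $k\geq3$, so $R\geq0$. Let $g\geq2$. If $k\leq g$, the first term of $R$ is at least $-40$, and
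\[
R\geq-40+5g(g^2+4g-8)\geq0 .
\]
If $k>g$ and $k\geq5$, then $R\geq0$ because
\[
g(k+2g+12)\leq(k-1)(3k+10)\leq20(k-1)(k-3).
\]
As $g$ is even, two cases remain: $(g,k)=(2,4)$, where $R=192$, and $(g,k)=(2,3)$, where $\Phi=5880$. This proves (\ref{point}), and with it (B).

This bound cannot be derived from the polytope of \cite{SGM}, for any $N\geq8$. Consider the formal distribution with mass $\varepsilon$ at $J=2$, mass $\varepsilon^2$ at $J=2\lfloor N/2\rfloor$, and the rest at $J=0$. Apart from consequences of $p_j\geq0$ and constraints that are strict for product states, that polytope requires
\[
2^{|S|}\Pr[S\subseteq T]\leq2\Pr[\,|S\cap T|\text{ is odd}\,]
\]
for random sets $S$ of odd size $3\leq|S|<N$. The two sides are of order $\varepsilon^2$ and $\varepsilon$. For small $\varepsilon$ the distribution thus lies in the polytope, although $\E\,d_2(J)<0$.

We turn to (C), which needs two estimates. The first says that very large values of $J$ are exponentially rare compared with $P=\Pr[J\geq4]$, however small $P$ is. \emph{For $N\geq80$ and $r=2\lfloor N/20\rfloor$,}
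\begin{equation}\label{tail}
\Pr[J>0.74N]\leq\delta_NP,\qquad \delta_N=212\,(70/71)^{r-2}.
\end{equation}
Indeed, (\ref{tool}) with $\nu=3$ gives
\[
2^{r-6}(s_0-3s_2)\leq\sum_{w=0}^{r-3}\binom{r-3}{w}s_w=\frac{\E(J)_3}{(N)_3}\leq P .
\]
Moreover $s_0-3s_2=\E\,\varphi(J)$, where
\[
\varphi(j)=\frac{(j)_{r-2}}{(N)_{r-2}}\cdot\frac{(j-r+2)_2-3(N-j)_2}{(N-r+2)_2}.
\]
This function vanishes for $j<r-2$ and is at least $-3(0.7)^{r-2}$ for $j\leq0.7N$. For $j\geq0.7N$ its second factor is at least $0.6^2-3(0.3)^2=0.09$. For $j>0.74N$ its first factor is at least $(0.64/0.9)^{r-2}\geq(0.71)^{r-2}$. Therefore
\[
0.09\,(0.71)^{r-2}\Pr[J>0.74N]\leq\big[3(0.7)^{r-2}+2^{6-r}\big]P\leq19\,(0.7)^{r-2}P,
\]
which gives (\ref{tail}).

The second estimate covers the other values of $J$, uniformly in $m$. \emph{For all sufficiently large $N$,}
\begin{equation}\label{bulk}
d_m(j)\geq N^{-3}\qquad\text{for }1\leq m\leq\lfloor N/2\rfloor-1\text{ and even }j\text{ with }4\leq j\leq0.74N .
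\end{equation}
We prepare its proof with the bound
\begin{equation}\label{decay}
|K^n_u(t)|\leq2e^{-ut/(54n)}\qquad(u\leq n/2,\ t\leq3n/4).
\end{equation}
To see this, let $v=\min(u,t)$ and $v'=\max(u,t)$. By symmetry, $K^n_u(t)=\E\,\epsilon_1\cdots\epsilon_v$ with $v'$ minus signs. Pair $\lfloor v/6\rfloor$ of the first $v$ sites with distinct sites beyond $v$. Exchanging the signs in the first unequal pair reverses the product, so $|K^n_u(t)|$ is at most the probability that all pairs are equal. Reveal the pairs one at a time. At least $2v'/3$ minus signs and $n/12$ plus signs always remain, so each pair is unequal with conditional probability at least $v'/(9n)$. Thus $|K^n_u(t)|\leq\exp[-\lfloor v/6\rfloor v'/(9n)]$, which implies (\ref{decay}).

We also need a closed form for $d_m$. With $y=(N-2m-1)/(N-1)\geq1/(N-1)$, we have $\beta_{m+1}-\beta_m=4y/N$, and Eq.~(\ref{K1}) gives
\begin{equation}\label{Delta}
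d_m(j)=\frac{4y\,\Delta}{N\beta_m\beta_{m+1}},\qquad \Delta=1-K^N_m(j)-\frac{j\beta_m}{2}\,\frac{K^{N-1}_m(j-1)}{y}.
\end{equation}
Since $\beta_m,\beta_{m+1}\leq2$, we have $d_m(j)\geq\Delta/N^2$ whenever $\Delta\geq0$.

Suppose that (\ref{bulk}) fails along a sequence $(N,m,j)$ with $N\to\infty$. Pass to a subsequence on which $m/N\to\mu$, $j/N\to x$, and $\lambda=mj/N$ is either bounded or tends to infinity. If $\lambda$ is bounded, then $x>0$ makes $m$ bounded and $\mu>0$ makes $j$ bounded. After passing to a further subsequence, one of four cases holds.

(i) $\mu=x=0$. In (\ref{dsum}) put $n=N-3$, $u=m-1$ and $K=K^n_u$. For large $N$ we have $n-2u\geq3n/4$, so $K(1)\geq3/4$, and all arguments satisfy $t\leq n/8$. If $K(t)\geq K(t-1)/2>0$, then (\ref{K3}) gives
\[
(n-t)K(t+1)\geq(3n/4-2t)K(t)\geq nK(t)/2 .
\]
By induction every term of (\ref{dsum}) is positive. The first term alone is at least $3/N$.

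(ii) $m$ is constant and $x>0$. With $z=1-2x\in[-0.48,1)$, both polynomials in $\Delta$ tend to $z^m$, and
\[
\Delta\to1-z^m(1+m-mz).
\]
The subtracted term increases strictly from $0$ to $1$ on $[0,1]$. For $z<0$ it is negative if $m$ is odd, and at most $(0.48)^m(1+1.48m)<0.92$ if $m$ is even. The limit is therefore positive.

(iii) $j$ is constant and $\mu>0$. Then $y\to\eta=1-2\mu\in[0,1)$. Induction on $t$ in (\ref{K3}) gives $K^{N-1}_m(t)\to\eta^t$ for fixed $t$, and $K^{N-1}_m(t)/y\to\eta^{t-1}$ for fixed odd $t$. This includes $\eta=0$, with $0^0=1$. Likewise $K^N_m(j)\to\eta^j$. Since $j\geq4$,
\[
\Delta\to(1-\eta^2)\sum_{i=0}^{j/2-1}\big(\eta^{2i}-\eta^{j-2}\big)>0 .
\]

(iv) $\lambda\to\infty$, and hence $j\to\infty$. We show that $\Delta\to1$. By (\ref{decay}), $K^N_m(j)\to0$. When $y\geq1/2$, the last term of $\Delta$ tends to zero by (\ref{decay}) and $j\beta_m/2\leq2\lambda$. When $y<1/2$, put $n=N-1$ and $K=K^n_m$. Then $m>n/4$, so $|K(t)|\leq2e^{-t/216}$ for $t<j$, and we need $j|K(j-1)|/y\to0$. If $j>n/4$, this follows from $1/y\leq n<4j$. Otherwise (\ref{K3}) gives, for even $2\leq t<j$,
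\[
\frac{|K(t+1)|}{y}\leq\frac43|K(t)|+\frac13\,\frac{|K(t-1)|}{y}.
\]
Starting from $K(1)/y=1$, induction yields $|K(t+1)|/y\leq5e^{-t/216}$, which again suffices.

In each case $d_m(j)\geq N^{-3}$ eventually holds, and this contradiction proves (\ref{bulk}). Combining (\ref{tail}) and (\ref{bulk}) with $d_m\geq-N/2$ and $d_m(0)=d_m(2)=0$, we arrive at
\begin{equation}\label{final}
\E\,d_m(J)\geq\big[(1-\delta_N)N^{-3}-\delta_NN/2\big]\Pr[J\geq4].
\end{equation}
The bracket depends neither on $m$ nor on the state, and it is positive for large $N$ because $\delta_N$ decays exponentially. By (\ref{reduce}) this proves (C). It also shows that an entangled state attains a maximum in (\ref{C}) exactly when its two copies never show more than two singlets.

Some restriction on $N$ is necessary in (C). For $N=10$, Eq.~(\ref{dsum}) gives $d_4(6)=\frac12\big(\frac17-\frac6{35}\big)<0$. The graph $G_\star$ with four isolated vertices added has $p_4=0<p_6$, and hence $Q_5/q_5>Q_4/q_4$. Thus $N_0\geq11$.

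In conclusion, the counterexample of \cite{Haddadi} is extremal and essentially unique among entangled six-qubit states. The largest value of $Q_3/Q_2$ is now known for graph states of every size, and for all pure states when $N\neq7$. For large $N$, a single edge maximizes all the ratios $Q_m/Q_l$ with $l<m$ at once. Two points are not settled here: the maximum of $Q_3/Q_2$ over arbitrary seven-qubit states, which lies between $138/133$ and $15/14$, and the smallest admissible $N_0$, for which we give no numerical upper bound.

\begin{thebibliography}{99}
\bibitem{JA} M. Jafarpour and L. Assadi, Eur. Phys. J. D \textbf{70}, 62 (2016).
\bibitem{Haddadi} S. Haddadi, \emph{Comment on: Multipartite entanglement in four-qubit graph state}, arXiv:1701.08758.
\bibitem{Scott} A. J. Scott, Phys. Rev. A \textbf{69}, 052330 (2004).
\bibitem{GW} G. Gour and N. R. Wallach, J. Math. Phys. \textbf{51}, 112201 (2010).
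\bibitem{Shadow} E. M. Rains, \emph{Quantum shadow enumerators}, IEEE Trans. Inf. Theory \textbf{45}, 2361 (1999).
\bibitem{WG} N. Wyderka and O. G\"uhne, J. Phys. A \textbf{53}, 345302 (2020).
\bibitem{SGM} E. Serrano-Ens\'astiga, O. Giraud and J. Martin, \emph{Multiqubit monogamy relations beyond shadow inequalities}, arXiv:2507.12680.
\bibitem{Shi} F. Shi, K. Guo, X. Zhang and Q. Zhao, \emph{Exploring quantum weight enumerators from the $n$-qubit parallelized SWAP test}, arXiv:2406.18280.
\bibitem{Miller} D. Miller \emph{et al.}, \emph{Experimental measurement and a physical interpretation of quantum shadow enumerators}, arXiv:2408.16914.
\bibitem{Montanaro} A. Montanaro, \emph{Learning stabilizer states by Bell sampling}, arXiv:1707.04012.
\bibitem{Enum} E. M. Rains, \emph{Quantum weight enumerators}, IEEE Trans. Inf. Theory \textbf{44}, 1388 (1998).
\bibitem{Unique} E. M. Rains, \emph{Quantum codes of minimum distance two}, IEEE Trans. Inf. Theory \textbf{45}, 266 (1999).
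\bibitem{Hein} M. Hein, J. Eisert and H. J. Briegel, Phys. Rev. A \textbf{69}, 062311 (2004).
\end{thebibliography}

\end{document}
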